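\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\B{\mathbb B}
\def\D{\mathbb D}
\def\N{\mathcal N}
\def\G{\mathcal G}
\def\Q{\mathcal Q}
\def\p{\partial}
\def\e{\epsilon}
\def\Gto{\xrightarrow{G}}
\def\hO{\hat\Omega}
\def\hs{\hat\sigma}
\def\hT{\hat\tau}
\def\id{\operatorname{id}}
\def\dist{\operatorname{dist}}
\def\Aut{\operatorname{Aut}(\D)}

\begin{document}

\title[Uniform $G$-convergence and Dirichlet to Neumann maps]{Uniform $G$-convergence and norm convergence of Dirichlet to Neumann maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the Dirichlet to Neumann maps of a $G$-convergent sequence of conductivities to converge in operator norm. In Lipschitz domains of any dimension, the limiting distance between the maps is given exactly by the blow-up limits at the boundary. In the plane, norm convergence holds if and only if, after a quasiconformal change of variables, the $G$-convergence is uniform on Whitney balls. This uniform convergence is sufficient in every dimension and in every bounded open set.
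\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be open, and let $M_K(\Omega)$ be the set of measurable symmetric matrix fields with $K^{-1}I\le\sigma\le KI$. For $f\in\dot H^1(\Omega)=\{f\in H^1_{loc}(\Omega):\nabla f\in L^2(\Omega)\}$ put
\[
E_\sigma(f)=E^\Omega_\sigma(f)=\inf_{w\in C_c^\infty(\Omega)}\int_\Omega\sigma\nabla(f+w)\cdot\nabla(f+w).
\]
If $\Omega$ is bounded, the infimum is attained in $f+H^1_0(\Omega)$ by the solution of $\nabla\cdot\sigma\nabla u=0$. We call such solutions $\sigma$-harmonic. The Dirichlet to Neumann (DN) map is the symmetric operator $\Lambda_\sigma$ from $H^{1/2}(\p\Omega)=H^1(\Omega)/H^1_0(\Omega)$ to its dual with $\langle\Lambda_\sigma f,f\rangle=E_\sigma(f)$.

Calder\'on's problem asks to recover $\sigma$ from $\Lambda_\sigma$, and errors in the data are usually measured in the operator norm. On the side of the coefficients, the topology suited to oscillations is that of $G$-convergence \cite{S,D,JKO}. If $\sigma_n\Gto\sigma$, then $\Lambda_{\sigma_n}\to\Lambda_\sigma$ weakly, but not always in norm \cite[Theorem 4.9]{FKR}. Alessandrini and Cabib \cite{AC} obtained norm convergence in the disc when the conductivities equal $I$ near the boundary. Write $\rho(x)=\dist(x,\R^d\setminus\Omega)$. Faraco, Kurylev and Ruiz \cite[Theorem 1.1]{FKR} proved norm convergence under the condition
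\begin{equation}\label{FKR}
\lim_{\delta\to0}\ \delta^{-1}\limsup_{n\to\infty}\|\sigma_n-\sigma\|_{L^\infty(\{\rho<\delta\})}=0,
\end{equation}
and suggested that it is essentially sharp. Without any condition at the boundary, Rondi \cite{R} proved lower semicontinuity in the same norm, and continuity of the Neumann to Dirichlet map in the weaker $L^2\to L^2$ norm. We know of no earlier weakening of \eqref{FKR}. Our purpose is to determine exactly when norm convergence holds.

We use a scale invariant form of the norm. Let $\N_\Omega(\sigma,\tau)$ be the least $t\ge0$ such that
\[
e^{-t}E_\sigma(f)\le E_\tau(f)\le e^tE_\sigma(f)\qquad\text{for all }f\in\dot H^1(\Omega).
\]
Since $K^{-1}E_I\le E_\sigma,E_\tau\le KE_I$, for bounded $\Omega$ we have
\[
\|\Lambda_\sigma-\Lambda_\tau\|_{H^{1/2}\to H^{-1/2}}\le K\N_\Omega(\sigma,\tau).
\]
In a bounded Lipschitz domain the Poincar\'e inequality gives the reverse bound, with a constant depending on $\Omega$ and $K$. Thus $\N_\Omega\to0$ always implies norm convergence, and in Lipschitz domains the two are equivalent.

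Next we define a scale invariant form of $G$-convergence. In the unit ball $\B$, $G$-convergence is induced by the metric
\[
g(\sigma,\tau)=\|L_\sigma^{-1}-L_\tau^{-1}\|_{L^2(\B)\to L^2(\B)},
\]
where $L_\sigma=-\nabla\cdot\sigma\nabla$ with Dirichlet conditions. For $x\in\Omega$ and $y\in\B$ let $\sigma^x(y)=\sigma(x+\rho(x)y)$, and set
\[
\G_\Omega(\sigma,\tau)=\sup_{x\in\Omega}g(\sigma^x,\tau^x).
\]
We speak of \emph{uniform $G$-convergence} when $\G_\Omega(\sigma_n,\sigma)\to0$.

\begin{Theorem}\label{sufficient}
There is a function $\omega$, depending only on $d$ and $K$, with $\omega(t)\to0$ as $t\to0$, such that for every bounded open set $\Omega\subset\R^d$ and all $\sigma,\tau\in M_K(\Omega)$,
\begin{equation}\label{modulus}
\N_\Omega(\sigma,\tau)\le\omega(\G_\Omega(\sigma,\tau)).
\end{equation}
Moreover, if $\sigma_n\in M_K(\Omega)$, $\sigma_n\Gto\sigma$ and
\begin{equation}\label{mean}
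\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \sup_{x\in\Omega,\ \rho(x)<\delta}\ \frac1{\rho(x)^d}\int_{B(x,\rho(x))}|\sigma_n-\sigma|=0,
\end{equation}
then $\G_\Omega(\sigma_n,\sigma)\to0$, and hence $\Lambda_{\sigma_n}\to\Lambda_\sigma$ in norm.
\end{Theorem}

So the factor $\delta^{-1}$ in \eqref{FKR} can be dropped, and the supremum norm can be replaced by averages. Uniform $G$-convergence is weaker still. It may hold while $|\sigma_n-\sigma|$ is bounded below at every point, see Remark \ref{scalar}.

To state the exact condition, let $\Omega$ be a bounded Lipschitz domain, and take $n_k\to\infty$, $x_k\in\p\Omega$ and $r_k\to0$. Along a subsequence, the domains $(\Omega-x_k)/r_k$ converge to a rotated Lipschitz epigraph $\hO$, and
\[
\sigma_{n_k}(x_k+r_k\,\cdot)\Gto\hs,\qquad\sigma(x_k+r_k\,\cdot)\Gto\hT\qquad\text{in }\hO.
\]
Any triple $(\hO,\hs,\hT)$ obtained in this way is called a \emph{boundary limit}.

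\begin{Theorem}\label{exact}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $\sigma_n\in M_K(\Omega)$ and $\sigma_n\Gto\sigma$. Then
\begin{equation}\label{formula}
\limsup_{n\to\infty}\N_\Omega(\sigma_n,\sigma)=\sup\N_{\hO}(\hs,\hT),
\end{equation}
the supremum being taken over all boundary limits. In particular, $\Lambda_{\sigma_n}\to\Lambda_\sigma$ in norm if and only if $E^{\hO}_{\hs}=E^{\hO}_{\hT}$ for every boundary limit.
\end{Theorem}

The blow-up argument also shows that both conditions in Theorem \ref{sufficient} are optimal, in the following senses. For a ball $b\subset\Omega$, let $\sigma[b]$ equal $\sigma$ in $b$ and $I$ elsewhere.

\begin{Theorem}\label{sharp}
Under the assumptions of Theorem \ref{exact} the following hold.
\begin{enumerate}
\item[(a)] $\G_\Omega(\sigma_n,\sigma)\to0$ if and only if $\sup_{b\subset\Omega}\N_\Omega(\sigma_n[b],\sigma[b])\to0$.
\item[(b)] Suppose that $\sigma$ is continuous on $\overline\Omega$ and that, for each $n$, either $\sigma_n\ge\sigma$ or $\sigma_n\le\sigma$. Then $\Lambda_{\sigma_n}\to\Lambda_\sigma$ in norm if and only if \eqref{mean} holds.
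\end{enumerate}
\end{Theorem}

Finally, recall that the DN map does not change when $\sigma$ is pushed forward,
\[
F_*\sigma=\Big(\frac{DF\,\sigma\,DF^t}{|\det DF|}\Big)\circ F^{-1},
\]
by a map $F$ fixing the boundary. A necessary condition on the coefficients must therefore allow for changes of variables. In the plane nothing else has to be allowed for.

\begin{Theorem}\label{plane}
Let $\Omega\subset\R^2$ be a bounded domain whose boundary consists of finitely many disjoint Jordan curves, and let $\sigma_n\in M_K(\Omega)$, $\sigma_n\Gto\sigma$. Then $\N_\Omega(\sigma_n,\sigma)\to0$ if and only if there are uniformly quasiconformal homeomorphisms $F_n$ of $\overline\Omega$, with $F_n=\id$ on $\p\Omega$, such that
\[
\G_\Omega\big((F_n)_*\sigma_n,\sigma\big)\to0.
\]
If $\Omega$ is simply connected, the assumption $\sigma_n\Gto\sigma$ is not needed.
\end{Theorem}

This is the counterpart for the operator norm of \cite[Theorem 1.3]{FKR}, which relates weak convergence of the DN maps to ordinary $G$-convergence. Both rest on the uniqueness theorem of Astala, Lassas and P\"aiv\"arinta \cite{ALP}. The new difficulty is that uniqueness gives a different change of variables for each Whitney ball, and these must be glued with bounded distortion.

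For $d\ge3$ the analogue of Theorem \ref{plane} is false. We deduce this in Proposition \ref{counter} from the recent nonuniqueness examples in the preprints \cite{O,CJLT}, which are used nowhere else. We do not decide whether the analogue holds for special limits such as $\sigma=I$. Our arguments use compactness and do not give $\omega$ explicitly.

Theorem \ref{sufficient} comes from applying the div-curl lemma on each Whitney ball, in place of the operator factorization of \cite{FKR}. Formula \eqref{formula} is modelled on the theory of limit operators, see \cite{LS}, and its proof uses a slowly varying partition of unity as in the IMS localization of Schr\"odinger operators. The point here is to localize gradients and divergence free fields in both position and scale.

Theorems \ref{sufficient}, \ref{exact} and \ref{sharp} are proved in sections 2, 3 and 4, respectively. Section 4 ends with the example for $d\ge3$. Section 5 is devoted to the plane.

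\section{Conductivities which are close on Whitney balls}

In a bounded open set $V$, $\sigma_n\Gto\sigma$ means that $L_{\sigma_n}^{-1}f\rightharpoonup L_\sigma^{-1}f$ in $H^1_0(V)$ for every $f\in H^{-1}(V)$. We use the following standard facts, see \cite{S,D,JKO,MT}. All sequences of conductivities are uniformly elliptic.

\smallskip
\noindent(G1) $G$-convergence in $V$ is equivalent to $G$-convergence in each ball $b\Subset V$. This serves as the definition if $V$ is unbounded, or if $\sigma_n$ is defined on each such ball only for large $n$. The class $M_K$ is sequentially compact, and inequalities on an open set pass to $G$-limits. By Rellich's theorem, $g$ metrizes $G$-convergence on $M_K(\B)$.

\smallskip
\noindent(G2) Let $\sigma_n\Gto\sigma$, let $u_n\rightharpoonup u$ and $v_n\rightharpoonup v$ in $H^1_{loc}(V)$, and let $u_n$ be $\sigma_n$-harmonic. Then $u$ is $\sigma$-harmonic, and by the div-curl lemma
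\[
\int\psi_n\,\sigma_n\nabla u_n\cdot\nabla v_n\to\int\psi\,\sigma\nabla u\cdot\nabla v
\]
whenever continuous functions $\psi_n$, supported in a fixed compact subset of $V$, converge uniformly to $\psi$.

\smallskip
\noindent(G3) Let $V$ be bounded and $\sigma_n\Gto\sigma$. If $u_n\rightharpoonup u$ in $H^1(V)$, then
\[
\int_V\sigma\nabla u\cdot\nabla u\le\liminf\int_V\sigma_n\nabla u_n\cdot\nabla u_n.
\]
For each $u\in H^1(V)$ there are $u_n\in u+H^1_0(V)$, $u_n\rightharpoonup u$, for which the integrals on the right converge to the one on the left. Hence $E^V_{\sigma_n}(u)\to E^V_\sigma(u)$.

\smallskip
\noindent(G4) If $\sigma_n-\tau_n\to0$ in $L^1(\B)$, then $g(\sigma_n,\tau_n)\to0$; this follows from Meyers' estimate \cite{M}. If $\sigma_n\Gto\sigma$, then every weak-$*$ limit point of $\sigma_n$ is $\ge\sigma$, and every weak-$*$ limit point of $\sigma_n^{-1}$ is $\ge\sigma^{-1}$.

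\smallskip
For a fixed quasiconformal map, the next lemma is \cite[Lemma 5.1]{FKR}.

\begin{Lemma}\label{push}
Let $F_n,F$ be homeomorphisms of $V$ onto open subsets of $\R^d$, with $F_n\to F$ locally uniformly. Assume that they are uniformly bi-Lipschitz or, if $d=2$, uniformly quasiconformal. If $\sigma_n\Gto\sigma$ in $V$, then $(F_n)_*\sigma_n\Gto F_*\sigma$ in $F(V)$.
\end{Lemma}

\begin{proof}
The push-forwards are uniformly elliptic. Let $\tau$ be the $G$-limit of a subsequence, let $W\Subset F(V)$ be open and let $v\in C_c^\infty(W)$. By (G3) there are $v_n\rightharpoonup v$ in $H^1_0(W)$ with
\[
\int\sigma_n\nabla(v_n\circ F_n)\cdot\nabla(v_n\circ F_n)=\int(F_n)_*\sigma_n\nabla v_n\cdot\nabla v_n\to\int\tau\nabla v\cdot\nabla v.
\]
The functions $v_n\circ F_n$ are thus bounded in $H^1_0(V')$ for some $V'\Subset V$. The Jacobians of $F_n^{-1}$ are equi-integrable on $W$; in the quasiconformal case this is higher integrability \cite{AIM}. Hence $(v_n-v)\circ F_n\to0$ in measure, and so $v_n\circ F_n\rightharpoonup v\circ F$. Now (G3) gives
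\[
\int F_*\sigma\nabla v\cdot\nabla v\le\int\tau\nabla v\cdot\nabla v.
\]
Apply this to $v=\phi(y)\cos(t\xi\cdot y)$ and $v=\phi(y)\sin(t\xi\cdot y)$, add, and let $t\to\infty$. We get $F_*\sigma\le\tau$ a.e. The same argument for the inverse maps gives $(F^{-1})_*\tau\le\sigma$, so $\tau=F_*\sigma$.
\end{proof}

In particular, $G$-convergence is preserved under composition with a convergent sequence of translations and dilations.

\begin{Lemma}\label{seq}
Let $\sigma_n,\tau_n\in M_K(\Omega)$. Then $\G_\Omega(\sigma_n,\tau_n)\to0$ if and only if the following holds: whenever $n_k\to\infty$, $x_k\in\Omega$, and both $\sigma_{n_k}^{x_k}$ and $\tau_{n_k}^{x_k}$ $G$-converge in $\B$, the two limits agree near $0$.
\end{Lemma}

\begin{proof}
By (G1) the statement is true with ``in $\B$'' in place of ``near $0$''. Suppose that the limits always agree near $0$. Given $(n_k,x_k)$ and $y\in\B$, put $x_k'=x_k+\rho(x_k)y$. The ratios $s_k=\rho(x_k')/\rho(x_k)$ lie in $[1-|y|,1+|y|]$, and $\sigma_{n_k}^{x_k'}(z)=\sigma_{n_k}^{x_k}(y+s_kz)$ for small $z$. The hypothesis, applied to a subsequence of $(n_k,x_k')$, shows that the limits along $(n_k,x_k)$ agree near $y$.
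\end{proof}

\begin{Lemma}\label{local}
Let $\omega_0(t)$ be the supremum of
\[
\Big|\int\psi\,(\tau-\sigma)\nabla u\cdot\nabla v\Big|
\]
over all $\sigma,\tau\in M_K(\B)$ with $g(\sigma,\tau)\le t$, all $1$-Lipschitz $\psi$ supported in $\frac14\overline\B$, and all $u,v$ which are respectively $\sigma$- and $\tau$-harmonic in $\frac12\B$ with $\|\nabla u\|_{L^2},\|\nabla v\|_{L^2}\le1$. Then $\omega_0(t)\to0$ as $t\to0$.
\end{Lemma}

\begin{proof}
Take sequences as in the definition with $g(\sigma_k,\tau_k)\to0$. After subtracting constants and passing to a subsequence, $\sigma_k$ and $\tau_k$ $G$-converge to the same $\sigma$, $u_k\rightharpoonup u$ and $v_k\rightharpoonup v$ in $H^1(\frac12\B)$, and $\psi_k\to\psi$ uniformly. By (G2), the integrals $\int\psi_k\tau_k\nabla v_k\cdot\nabla u_k$ and $\int\psi_k\sigma_k\nabla u_k\cdot\nabla v_k$ have the same limit $\int\psi\,\sigma\nabla u\cdot\nabla v$.
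\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
Take a Whitney covering of $\Omega$: balls $B_j=B(x_j,\rho(x_j)/2)$ with bounded overlap, and a partition of unity $\psi_j$, supported in $B(x_j,\rho(x_j)/4)$, with $|\nabla\psi_j|\le C/\rho(x_j)$. The constants depend only on $d$.

Let $u,v\in f+H^1_0(\Omega)$ be respectively $\sigma$- and $\tau$-harmonic. Since $u-v\in H^1_0(\Omega)$,
\[
E_\tau(f)-E_\sigma(f)=\int_\Omega(\tau-\sigma)\nabla u\cdot\nabla v=\sum_j\int\psi_j(\tau-\sigma)\nabla u\cdot\nabla v.
\]
Put $t=\G_\Omega(\sigma,\tau)$ and rescale each term. Then
\begin{align*}
|E_\tau(f)-E_\sigma(f)|&\le C\omega_0(t)\sum_j\|\nabla u\|_{L^2(B_j)}\|\nabla v\|_{L^2(B_j)}\\
&\le C'K\omega_0(t)\,E_\sigma(f)^{1/2}E_\tau(f)^{1/2}.
\end{align*}
As $|\log s|\le|s^{1/2}-s^{-1/2}|$, this proves \eqref{modulus} with $\omega=C'K\omega_0$.

For the second assertion we use Lemma \ref{seq}. We may assume that $x_k\to x\in\overline\Omega$. If $x\in\Omega$, then $\sigma_{n_k}^{x_k}$ and $\sigma^{x_k}$ both $G$-converge to $\sigma^x$ by Lemma \ref{push}. If $x\in\p\Omega$, their difference tends to $0$ in $L^1(\B)$ by \eqref{mean}, and (G4) applies.
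\end{proof}

\begin{Remark}\label{scalar}
There is $K'=K'(d,K)$ such that every element of $M_K$ is a $G$-limit of scalar conductivities in $M_{K'}$, see \cite{MS,R}. Given $\sigma\in M_K(\Omega)$, choose on each Whitney cube a scalar $\gamma_n$ which, after rescaling to the unit cube, is within $1/n$ of $\sigma$ in a fixed metric for $G$-convergence. Only boundedly many cubes meet $B(x,\rho(x)/2)$, and their sides are comparable to $\rho(x)$. Hence Lemmata \ref{push} and \ref{seq} give $\G_\Omega(\gamma_n,\sigma)\to0$. Thus every anisotropic DN map is a norm limit of isotropic ones with fixed ellipticity. If $\sigma$ is a constant nonscalar matrix, then $|\gamma_n-\sigma|\ge c>0$ everywhere.
\end{Remark}

\section{The exact condition at the boundary}

In this section $\Omega$ is a bounded Lipschitz domain. For $x_k\in\p\Omega$ and $r_k\to0$ put $\Omega_k=(\Omega-x_k)/r_k$ and $\rho_k=\dist(\cdot,\R^d\setminus\Omega_k)$. By $\Omega_k\to\hO$ we mean that $\rho_k\to\hat\rho=\dist(\cdot,\R^d\setminus\hO)$ locally uniformly.

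The Arzel\`a--Ascoli theorem, applied to the rescaled boundary graphs, shows that such limits exist along subsequences. It also shows that, after a rotation,
\[
\hO=\{(y',y_d):y_d>h(y')\},\qquad h(0)=0,
\]
where the Lipschitz constant of $h$ is bounded in terms of $\Omega$, and that the indicator functions of $\Omega_k$ converge in $L^1_{loc}$ to that of $\hO$.

\begin{Lemma}\label{lower}
Let $\Omega_k\to\hO$ and $\sigma_k,\tau_k\in M_K(\Omega_k)$, with $\sigma_k\Gto\hs$ and $\tau_k\Gto\hT$ in $\hO$. Then
\[
\N_{\hO}(\hs,\hT)\le\liminf_{k\to\infty}\N_{\Omega_k}(\sigma_k,\tau_k).
\]
\end{Lemma}

\begin{proof}
By reflection across the graph, $C_c^\infty(\R^d)$ is dense in $\dot H^1(\hO)$ for the seminorm $\|\nabla f\|_{L^2}$. So it suffices to show that $E^{\Omega_k}_{\sigma_k}(f)\to E^{\hO}_{\hs}(f)$ for $f\in C_c^\infty(\R^d)$.

Let $w\in C_c^\infty(\hO)$, and let $V\Subset\hO$ be an open set containing its support. For large $k$,
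\[
E^{\Omega_k}_{\sigma_k}(f)\le E^V_{\sigma_k}(f)+K\int_{\Omega_k\setminus V}|\nabla f|^2.
\]
By (G3), the limit of the right side is at most
\[
\int_V\hs\nabla(f+w)\cdot\nabla(f+w)+K\int_{\hO\setminus V}|\nabla f|^2.
\]
Letting $V$ exhaust $\hO$ and minimizing in $w$, we get $\limsup E^{\Omega_k}_{\sigma_k}(f)\le E^{\hO}_{\hs}(f)$.

Conversely, let $f+w_k$, with $w_k\in H^1_0(\Omega_k)$, be the minimizers. Hardy's inequality holds in $\Omega$ \cite{N} and is invariant under dilations. Hence $\|w_k/\rho_k\|_{L^2}+\|\nabla w_k\|_{L^2}\le C$. Along a subsequence realizing the lower limit of the energies, $w_k\rightharpoonup w$ in $H^1_{loc}(\hO)$, where $w/\hat\rho$ and $\nabla w$ are in $L^2(\hO)$.

Let $\eta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\eta_j(y)=\eta(j\hat\rho(y))(1-\eta(|y|/j))$. These functions have compact support in $\hO$, and $\hat\rho|\nabla\eta_j|\le C$ because $\hat\rho(y)\le|y|$. By dominated convergence, $\nabla(\eta_jw)\to\nabla w$ in $L^2$. Therefore, using (G3) on relatively compact subsets,
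\[
E^{\hO}_{\hs}(f)\le\int_{\hO}\hs\nabla(f+w)\cdot\nabla(f+w)\le\liminf E^{\Omega_k}_{\sigma_k}(f).\qedhere
\]
\end{proof}

Since $\N$ is invariant under dilations, this proves the inequality $\ge$ in \eqref{formula}. For the opposite inequality we need a localized comparison of energies. For conductivities $a,b$ and $1\le M\le K$ write
\[
q_{a,b}(u,v)=2\,b\nabla v\cdot\nabla u-M\big(a\nabla u\cdot\nabla u+b\nabla v\cdot\nabla v\big).
\]

\begin{Lemma}\label{localize}
Let $a,b\in M_K(\hO)$ satisfy $E^{\hO}_b\le M^2E^{\hO}_a$. Let $W\subset\hO$ be open, and let $\chi$ be Lipschitz with compact support in $W$, $0\le\chi\le1$ and $\hat\rho|\nabla\chi|\le\kappa\le1$. If $u,v\in\dot H^1(W)$ and $v$ is $b$-harmonic, then
\[
\int\chi^2q_{a,b}(u,v)\le C_0\kappa\int_W\big(|\nabla u|^2+|\nabla v|^2\big),
\]
where $C_0>0$ depends only on $K$ and $\Omega$.
\end{Lemma}

\begin{proof}
Let $Tp(y)=\int_{y_d}^\infty p(y',s)\,ds$. Hardy's inequality on vertical half-lines gives
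\begin{equation}\label{hardy}
\|Tp\|_{L^2(\hO)}\le2\|(y_d-h(y'))\,p\|_{L^2(\hO)}\le C\|\hat\rho\,p\|_{L^2(\hO)}.
\end{equation}
With $J=b\nabla v$, define in $\hO$
\[
u_\chi=-T(\chi\,\p_du),\qquad J_\chi=\chi J+T(\nabla\chi\cdot J)\,e_d.
\]
Then
\[
\nabla u_\chi=\chi\nabla u+T(\p_d\chi\,\nabla u-\p_du\,\nabla\chi),\qquad\nabla\cdot J_\chi=0.
\]
The first identity follows by integrating by parts in $y_d$ when $u$ and $\chi$ are smooth, and by mollification in general. The second holds because $\nabla\cdot J=0$ in $W$. By \eqref{hardy},
\begin{equation}\label{errors}
\begin{aligned}
\|\nabla u_\chi-\chi\nabla u\|_{L^2(\hO)}&\le C\kappa\|\nabla u\|_{L^2(W)},\\
\|J_\chi-\chi J\|_{L^2(\hO)}&\le C\kappa\|\nabla v\|_{L^2(W)}.
\end{aligned}
\end{equation}
The integral $\int J_\chi\cdot\nabla u_\chi$ does not change when a function in $C_c^\infty(\hO)$ is added to $u_\chi$. Hence
\begin{align*}
2\int J_\chi\cdot\nabla u_\chi&\le2\Big(\int b^{-1}J_\chi\cdot J_\chi\Big)^{1/2}E_b(u_\chi)^{1/2}\\
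&\le M\int\big(b^{-1}J_\chi\cdot J_\chi+a\nabla u_\chi\cdot\nabla u_\chi\big).
\end{align*}
Replacing $J_\chi$ by $\chi J$ and $\nabla u_\chi$ by $\chi\nabla u$, with the errors \eqref{errors}, gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $2\log M$ be the right side of \eqref{formula}, so that $1\le M\le K$. Let $(a_n,b_n)$ stand for either $(\sigma_n,\sigma)$ or $(\sigma,\sigma_n)$. We have to show that
\begin{equation}\label{goal}
\limsup_{n\to\infty}E_{b_n}(f_n)^{1/2}\le M\qquad\text{whenever }E_{a_n}(f_n)=1.
\end{equation}

\emph{Step 1: a partition of unity.} Fix a smooth $\phi\ge0$, supported in $[-\frac34,\frac34]$, with $\sum_{m\in\Z}\phi(s-m)^2=1$. Let $\e>0$ be small. For $m\in\Z$ and $l\in\Z^d$ put $R_m=e^{(m+1)/\e}$ and
\[
\chi_{m,l}(x)=\phi(\e\log\rho(x)-m)\prod_{i=1}^d\phi(\e x_i/R_m-l_i),\qquad x\in\Omega.
\]
Let $W_{m,l}$ be the open subset of $\Omega$ where all $d+1$ arguments of $\phi$ lie in $(-1,1)$. Then $\sum\chi_{m,l}^2=1$, and each point lies in at most $2^{d+1}$ of the sets $W_{m,l}$. Since $\rho<R_m$ in $W_{m,l}$, we have $\rho|\nabla\chi_{m,l}|\le\kappa:=C_1\e$, with $C_1$ depending only on $d$ and $\phi$. We assume $\kappa\le1$.

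\emph{Step 2: the pieces near the boundary.} We claim that there are $m_0,n_0$ such that
\begin{equation}\label{piece}
\int\chi_{m,l}^2\,q_{a_n,b_n}(u,v)\le2C_0\kappa\int_{W_{m,l}}\big(|\nabla u|^2+|\nabla v|^2\big)
\end{equation}
for all $m\le m_0$, $n\ge n_0$, $l\in\Z^d$, and all $u,v$ which are respectively $a_n$- and $b_n$-harmonic in $\Omega$.

Otherwise \eqref{piece} fails for sequences $m_k\to-\infty$, $n_k\to\infty$, $l_k$, $u_k$, $v_k$. Let $x_k\in\p\Omega$ be nearest to some point of $W_{m_k,l_k}$, and rescale by $x=x_k+R_{m_k}y$. The cut-off functions and the sets become
\begin{align*}
\chi_k(y)&=\phi(1+\e\log\rho_k(y))\prod_i\phi(\e y_i-z_{k,i}),\\
W_k&=\{y:\ e^{-2/\e}<\rho_k(y)<1,\ \ |\e y_i-z_{k,i}|<1\text{ for all }i\}.
\end{align*}
The vectors $z_k$ are bounded, because $W_k$ meets $\B$. Pass to a subsequence along which $z_k\to z$, $\Omega_k\to\hO$, and the rescaled $a_{n_k},b_{n_k}$ $G$-converge to $a,b$. Up to the order of $a$ and $b$ this is a boundary limit, so $E^{\hO}_b\le M^2E^{\hO}_a$.

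Define $\chi$ and $W$ by the same formulas, with $\hat\rho$ and $z$. Then $\hat\rho|\nabla\chi|\le\kappa$, and $\chi_k\to\chi$ uniformly. For large $k$ the supports of $\chi_k$ lie in a fixed compact subset of $W$, and every compact subset of $W$ is eventually contained in $W_k$.

Multiply the rescaled $u_k,v_k$ by a common factor so that $\int_{W_k}(|\nabla u_k|^2+|\nabla v_k|^2)=1$. After subtracting constants on each component of $W$, a subsequence converges weakly in $H^1_{loc}(W)$ to a pair $u,v$ with $\int_W(|\nabla u|^2+|\nabla v|^2)\le1$. By (G2), $v$ is $b$-harmonic and
\[
\int\chi^2q_{a,b}(u,v)\ge2C_0\kappa.
\]
This contradicts Lemma \ref{localize}.

\emph{Step 3: summation.} Let $E_{a_n}(f_n)=1$ and $\lambda_n=E_{b_n}(f_n)^{1/2}$. Let $u_n$ be $a_n$-harmonic with boundary values $f_n$, and let $v_n$ be $b_n$-harmonic with boundary values $f_n/\lambda_n$. Both have energy $1$, and $\int b_n\nabla v_n\cdot\nabla u_n=\lambda_n$. The function $\theta=\sum_{m>m_0}\sum_l\chi_{m,l}^2$ is continuous and compactly supported in $\Omega$. Summing \eqref{piece}, we obtain for $n\ge n_0$
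\[
2\lambda_n-2M=\int_\Omega q_{a_n,b_n}(u_n,v_n)\le\int_\Omega\theta\,q_{a_n,b_n}(u_n,v_n)+2^{d+3}KC_0\kappa.
\]
Both $a_n$ and $b_n$ $G$-converge to $\sigma$. By (G2), every limit point of the last integral has the form $\int\theta\,q_{\sigma,\sigma}(u,v)$, which is $\le0$ because $M\ge1$. Hence $\limsup\lambda_n\le M+2^{d+2}KC_0C_1\e$. Letting $\e\to0$ gives \eqref{goal}.
\end{proof}

\section{Sharpness of the conditions}

We need a supply of test functions in $\hO$. Let $A$ be a constant positive matrix. Fix a fundamental solution of $L_A$ with pole outside the closure of $\hO$, and let $\mathcal H_A$ be the span of its first derivatives. Every $f\in\mathcal H_A$ is $A$-harmonic and belongs to $\dot H^1(\hO)$, so $E_A(f)=\int_{\hO}A\nabla f\cdot\nabla f$. The Hessian of the fundamental solution is invertible. Hence at each $y\in\hO$ the vectors $\nabla f(y)$, $f\in\mathcal H_A$, fill $\R^d$.

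\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Suppose that $\G_\Omega(\sigma_n,\sigma)\to0$, and let $b_n\subset\Omega$ be any balls. Given $(n_k,x_k)$, pass to a subsequence along which $(b_{n_k}-x_k)/\rho(x_k)$ converges to a ball, a half-space, the empty set or $\R^d$. Almost every point of $\B$ then has a neighbourhood which is eventually inside, or eventually outside, these sets. By (G1) and Lemma \ref{seq}, $\G_\Omega(\sigma_n[b_n],\sigma[b_n])\to0$. Theorem \ref{sufficient} gives $\N_\Omega(\sigma_n[b_n],\sigma[b_n])\to0$.

Conversely, suppose that $\sup_b\N_\Omega(\sigma_n[b],\sigma[b])\to0$, while $g(\sigma_{n_k}^{y_k},\sigma^{y_k})\ge c>0$ for some $n_k\to\infty$ and $y_k\in\Omega$. As $\sigma_n\Gto\sigma$, Lemma \ref{push} forces $r_k=\rho(y_k)\to0$. Rescaling by $r_k$ around the boundary points nearest to $y_k$, we obtain a boundary limit with $\hs\ne\hT$. By Lemma \ref{lower},
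\begin{equation}\label{balls}
E^{\hO}_{\hs[b]}=E^{\hO}_{\hT[b]}\qquad\text{for every ball }b\Subset\hO.
\end{equation}

We now use the classical expansion for a small inclusion, cf. \cite{CMV}. Let $y$ be a Lebesgue point of $\hs$ and $\hT$. Put $A=\hs(y)$ and $b=B(y,s)$, and for $f\in\mathcal H_I$ put $\xi=\nabla f(y)$. Then
\[
E_{\hs[b]}(f)-E_I(f)=\inf_{w\in C_c^\infty(\hO)}\Big\{\int_b(\hs-I)\nabla f\cdot(\nabla f+2\nabla w)+\int\hs[b]\nabla w\cdot\nabla w\Big\}.
\]
Rescale $b$ to $\B$. The rescaled $\hs$ and $\nabla f$ converge in $L^2(\B)$ to $A$ and $\xi$. So $s^{-d}$ times this quantity tends, as $s\to0$, to
\[
\inf_{w\in C_c^\infty(\R^d)}\Big\{\int_\B(A-I)\xi\cdot(\xi+2\nabla w)+\int_{\R^d}A[\B]\nabla w\cdot\nabla w\Big\}.
\]
Here the upper bound is obtained with a fixed $w$, and the lower bound by weak lower semicontinuity. The minimizer is $\zeta\cdot x$ in $\B$ and $\zeta\cdot x/|x|^d$ outside, where $(A+(d-1)I)\zeta=(I-A)\xi$. The minimum equals
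\[
d\,|\B|\,(A-I)(A+(d-1)I)^{-1}\xi\cdot\xi.
\]
This quadratic form determines $A$. Hence \eqref{balls} gives $\hs(y)=\hT(y)$ for almost every $y$, a contradiction.

(b) Sufficiency is part of Theorem \ref{sufficient}. Suppose that the DN maps converge in norm and \eqref{mean} fails. Then there are $n_k\to\infty$ and $y_k$, with $\rho(y_k)\to0$, such that $\alpha_k=\sigma_{n_k}^{y_k}$ and $\beta_k=\sigma^{y_k}$ satisfy $\|\alpha_k-\beta_k\|_{L^1(\B)}\ge c>0$. We may assume that $\sigma_{n_k}-\sigma$ has the same sign for all $k$. Rescaling as in (a), we get a boundary limit $(\hO,\hs,A)$ with $A$ constant and either $\hs\le A$ or $\hs\ge A$. By Theorem \ref{exact}, $E_{\hs}=E_A$.

Let $f\in\mathcal H_A$. If $\hs\le A$, then
\[
\int A\nabla f\cdot\nabla f=E_{\hs}(f)\le\int\hs\nabla f\cdot\nabla f,
\]
so $(\hs-A)\nabla f=0$. If $\hs\ge A$, the minimizing gradient for $E_{\hs}(f)$ also minimizes $E_A(f)$. It therefore equals $\nabla f$, and again $(\hs-A)\nabla f=0$. In both cases $\hs=A$.

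Thus $\alpha_k\Gto A$, while $\beta_k\to A$ uniformly. One of the sequences $\beta_k-\alpha_k$ and $\beta_k^{-1}-\alpha_k^{-1}$ is nonnegative, and by (G4) its weak-$*$ limit points are nonpositive. So it tends to $0$ in $L^1(\B)$. In either case $\alpha_k-\beta_k\to0$ in $L^1(\B)$, a contradiction.
\end{proof}

We end this section by showing that for $d\ge3$ the equality of DN maps in Theorem \ref{exact} cannot be replaced by equivalence under changes of variables. We use the following result: \emph{for $d\ge3$ there are two distinct, bounded, uniformly positive scalar conductivities $\gamma_1,\gamma_2$ on $\B\subset\R^d$ with $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$.} This is proved in \cite{O} for $d=3$ and in \cite[Theorem 1.1]{CJLT} for all $d\ge3$. Bi-Lipschitz maps are the natural class here, since for $d\ge3$ uniform ellipticity of both $\sigma$ and $F_*\sigma$ bounds the singular values of $DF$ from above and below.

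\begin{Prop}\label{counter}
Let $d\ge3$ and $\Omega=\B$. There are $K$ and scalar $\sigma_n,\sigma\in M_K(\Omega)$, with $\sigma_n\Gto\sigma$ and $\Lambda_{\sigma_n}=\Lambda_\sigma$, such that $\G_\Omega((F_n)_*\sigma_n,\sigma)\not\to0$ for every sequence of uniformly bi-Lipschitz homeomorphisms $F_n$ of $\overline\Omega$ with $F_n=\id$ on $\p\Omega$.
\end{Prop}

\begin{proof}
Fix $e\in\p\B$. The balls $B_j=B((1-4^{-j})e,4^{-j}/2)$, $j\ge1$, are disjoint. Let $\sigma$ be a rescaled copy of $\gamma_1$ in each $B_j$, and $1$ elsewhere. Let $\sigma_n$ be obtained from $\sigma$ by using $\gamma_2$ in $B_n$. Minimizing first inside $B_n$ shows that $E_{\sigma_n}=E_\sigma$. Also $\sigma_n\Gto\sigma$, since $\sigma_n=\sigma$ on each compact subset of $\Omega$ for large $n$.

Rescale around $e$ by $4^{-n}$. The rescaled conductivities are eventually independent of $n$ on each compact subset of the limiting half-space $\hO$. Their limits $\hs,\hT$ are scalar and distinct.

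Suppose that maps $F_n$ as in the statement satisfy $\G_\Omega((F_n)_*\sigma_n,\sigma)\to0$. A subsequence of the rescaled maps converges to a bi-Lipschitz homeomorphism $F$ of the closed half-space which fixes $\p\hO$ pointwise. Lemmata \ref{push} and \ref{seq} give $F_*\hs=\hT$, so $DF\,DF^t$ is scalar a.e. By Liouville's theorem for $1$-quasiconformal maps \cite{Ge}, $F$ is a M\"obius transformation, hence the identity. This contradicts $\hs\ne\hT$.
\end{proof}

\section{Stability with respect to the uniform $G$-convergence}

From now on $d=2$, $\D=\B$ is the unit disc, and $\Aut$ is its group of conformal automorphisms. Push-forward by a conformal map preserves $M_K$ and $\N$. We refer to \cite{AIM} for the measurable Riemann mapping theorem and the basic properties of quasiconformal maps. We also use two further results.

\smallskip
\noindent(ALP) \cite[Theorem 1]{ALP}. If $\sigma,\tau\in M_K(\D)$ and $\Lambda_\sigma=\Lambda_\tau$, then $\tau=F_*\sigma$ for a quasiconformal homeomorphism $F$ of $\overline\D$ with $F=\id$ on $\p\D$.

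\smallskip
\noindent(DE) \cite[Theorem 1 and Proposition 2]{DE}. Every orientation preserving homeomorphism $h$ of $\p\D$ extends to a homeomorphism $\mathcal E(h)$ of $\overline\D$ which is a diffeomorphism of $\D$. One has $\mathcal E(\id)=\id$ and $\mathcal E(\psi\circ h\circ\phi)=\psi\circ\mathcal E(h)\circ\phi$ for $\phi,\psi\in\Aut$. If $h_k\to\id$ uniformly, then $\mathcal E(h_k)\to\id$ uniformly on $\overline\D$ and in $C^1_{loc}(\D)$.

\smallskip
Let $\Q$ be the set of $K^2$-quasiconformal homeomorphisms of $\overline\D$ which equal the identity on $\p\D$. It is compact for uniform convergence and invariant under conjugation by $\Aut$.

The identity $\tau=F_*\sigma$ forces the map in (ALP) to lie in $\Q$. That map is also unique. Indeed, suppose that $F\in\Q$, or any quasiconformal map fixing $\p\D$ pointwise, satisfies $F_*\sigma=\sigma$. Choose a quasiconformal self-map $Z$ of $\D$ for which $Z_*\sigma$ is scalar. Then $Z\circ F\circ Z^{-1}$ is conformal and fixes $\p\D$ pointwise, so $F=\id$.

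\begin{Lemma}\label{conformal}
Let $\Phi_k:U_k\to U_k'$ be conformal maps between bounded domains, $x_k\in U_k$, $x_k'=\Phi_k(x_k)$ and $\sigma_k,\tau_k\in M_K(U_k)$. Suppose that $g(\sigma_k^{x_k},\tau_k^{x_k})\to0$, and that $((\Phi_k)_*\sigma_k)^{x_k'}$ and $((\Phi_k)_*\tau_k)^{x_k'}$ $G$-converge. Then their limits agree near $0$.
\end{Lemma}

\begin{proof}
Let $\rho,\rho'$ be the distance functions of $U_k,U_k'$. The maps
\[
\Psi_k(y)=\frac{\Phi_k(x_k+\rho(x_k)y)-x_k'}{\rho'(x_k')}
\]
are univalent in $\D$ and fix $0$. Koebe's one-quarter theorem, applied to $\Phi_k$ and $\Phi_k^{-1}$, gives $\frac14\le|\Psi_k'(0)|\le4$. So a subsequence converges locally uniformly to a univalent map. Near $0$ the two sequences in question are $(\Psi_k)_*\sigma_k^{x_k}$ and $(\Psi_k)_*\tau_k^{x_k}$, and Lemma \ref{push} applies.
\end{proof}

Together with Lemma \ref{seq}, this shows that uniform $G$-convergence is conformally invariant. Taking $\Phi_k\in\Aut$ and $x_k=0$, it also shows that
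\begin{equation}\label{mobius}
\sup_{\phi\in\Aut}g(\phi_*\sigma_n,\phi_*\tau_n)\to0\quad\Longrightarrow\quad\G_\D(\sigma_n,\tau_n)\to0.
\end{equation}

\begin{Prop}\label{disc}
Let $\sigma_n,\tau_n\in M_K(\D)$ and $\N_\D(\sigma_n,\tau_n)\to0$. Then there are $(K^2+o(1))$-quasiconformal homeomorphisms $F_n$ of $\overline\D$, with $F_n=\id$ on $\p\D$, such that $\G_\D((F_n)_*\sigma_n,\tau_n)\to0$.

If moreover $\sigma_n$ and $\tau_n$ $G$-converge to the same limit, and $X\subset\D$ is compact, we can arrange that $F_n\to\id$ uniformly on $\overline\D$ and in $C^1$ near $X$.
\end{Prop}

\begin{proof}
Call a sequence $(n_k,\phi_k)$, with $n_k\to\infty$ and $\phi_k\in\Aut$, \emph{admissible} if $(\phi_k)_*\sigma_{n_k}\Gto\hs$ and $(\phi_k)_*\tau_{n_k}\Gto\hT$ for some $\hs,\hT$. Every sequence has an admissible subsequence. For an admissible sequence, (G3) and the conformal invariance of $\N$ give $\Lambda_{\hs}=\Lambda_{\hT}$. So there is a unique $\hat F\in\Q$ with $\hat F_*\hs=\hT$. We shall construct maps $F_n$ such that
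\begin{equation}\label{target}
\phi_k\circ F_{n_k}\circ\phi_k^{-1}\to\hat F\quad\text{uniformly, for every admissible sequence.}
\end{equation}
By Lemma \ref{push}, \eqref{target} implies $(\phi_k)_*(F_{n_k})_*\sigma_{n_k}\Gto\hT$. Then \eqref{mobius} gives the first assertion.

\emph{Step 1: local changes of variables.} For $a\in\D$ let $m_a(z)=(z-a)/(1-\bar az)$. Choose $F_{n,a}\in\Q$ minimizing
\begin{equation}\label{min}
F\mapsto g\big((m_a)_*F_*\sigma_n,\ (m_a)_*\tau_n\big).
\end{equation}
This is possible by Lemma \ref{push} and the compactness of $\Q$. We claim that, if $(n_k,\phi_k)$ is admissible and the points $\phi_k(a_k)$ stay in a compact subset of $\D$, then
\begin{equation}\label{coherent}
\phi_k\circ F_{n_k,a_k}\circ\phi_k^{-1}\to\hat F\quad\text{uniformly.}
\end{equation}
The automorphisms $\vartheta_k=m_{a_k}\circ\phi_k^{-1}$ send $\phi_k(a_k)$ to $0$, so they form a precompact family. Pass to a subsequence along which $\vartheta_k\to\vartheta\in\Aut$ and the maps in \eqref{coherent} converge to some $F\in\Q$. By Lemma \ref{push}, the value of \eqref{min} at the competitor $\phi_k^{-1}\circ\hat F\circ\phi_k$ tends to $g(\vartheta_*\hat F_*\hs,\vartheta_*\hT)=0$. The value at the minimizer tends to $g(\vartheta_*F_*\hs,\vartheta_*\hT)$. Hence $F_*\hs=\hT$, and $F=\hat F$ by uniqueness.

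\emph{Step 2: gluing the Beltrami coefficients.} Let $\{a_j\}$ be a maximal $1$-separated subset of $\D$ for the hyperbolic metric. Let $T_j$ be the set of points strictly closer to $a_j$ than to any other $a_i$. These open sets are disjoint and cover $\D$ up to a null set. Let $P_n$ be a $K^2$-quasiconformal homeomorphism of $\overline\D$ whose Beltrami coefficient equals that of $F_{n,a_j}$ on each $T_j$.

Given an admissible sequence, choose $\psi_k\in\Aut$ so that
\[
\hat P_k=\psi_k\circ P_{n_k}\circ\phi_k^{-1}
\]
fixes $1,i,-1$. We claim that $\hat P_k\to\hat F$ uniformly.

Pass to a subsequence along which $\hat P_k$ converges uniformly to a quasiconformal map $\hat P$, and the sets $\phi_k(\{a_j\})$ converge locally to a $1$-separated set $S$. Almost every $z\in\D$ has a unique nearest point $a\in S$. For such $z$ there are a disc $V\ni z$ and indices $j_k$ with $\phi_k(a_{j_k})\to a$ and $V\subset\phi_k(T_{j_k})$ for large $k$. On $V$ the maps $\hat P_k$ and
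\[
\hat F_k=\phi_k\circ F_{n_k,a_{j_k}}\circ\phi_k^{-1}
\]
have the same Beltrami coefficient. So $\hat P_k\circ\hat F_k^{-1}$ is holomorphic in $\hat F_k(V)$. By \eqref{coherent}, $\hat P\circ\hat F^{-1}$ is holomorphic in $\hat F(V)$.

Since $\hat F$ preserves null sets, the quasiconformal map $\hat P\circ\hat F^{-1}$ has zero Beltrami coefficient a.e. It therefore belongs to $\Aut$. It fixes $1,i,-1$, so it is the identity, and the claim follows.

\emph{Step 3: correcting the boundary values.} Let $H_n=\mathcal E(P_n|_{\p\D})$. For an admissible sequence, Step 2 shows that $\hat P_k\to\id$ uniformly on $\p\D$. Hence, by (DE),
\[
\hat H_k=\psi_k\circ H_{n_k}\circ\phi_k^{-1}=\mathcal E(\hat P_k|_{\p\D})\to\id
\]
uniformly and in $C^1_{loc}(\D)$.

It follows that the Beltrami coefficients satisfy $\|\mu_{H_n}\|_\infty\to0$. Otherwise $|\mu_{H_{n_k}}(z_k)|\ge c>0$ for some $n_k\to\infty$ and $z_k\in\D$. But along an admissible subsequence of $(n_k,m_{z_k})$ we have $|\mu_{H_{n_k}}(z_k)|=|\mu_{\hat H_k}(0)|\to0$.

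Put $F_n=H_n^{-1}\circ P_n$ for large $n$, and $F_n=\id$ for the remaining $n$. These maps are $(K^2+o(1))$-quasiconformal and fix $\p\D$ pointwise. Moreover,
\[
\phi_k\circ F_{n_k}\circ\phi_k^{-1}=\hat H_k^{-1}\circ\hat P_k\to\hat F,
\]
which is \eqref{target}.

\emph{Step 4: the last assertion.} Fix an open set $U$ with $X\subset U\Subset\D$. For the finitely many $j$ such that $T_j$ meets $U$, take $F_{n,a_j}=\id$ instead of a minimizer. Then \eqref{coherent} remains true. Indeed, if $a_k$ ranges over this finite set and $\phi_k(a_k)$ stays in a compact set, then $\{\phi_k\}$ is precompact. Hence $\hs=\hT$ and $\hat F=\id$.

The sequence $(n,\id)$ is now admissible, with $\hat F=\id$. The corresponding maps $\hat P_n$ are holomorphic in $U$, so they converge to the identity in $C^1_{loc}(U)$. The same holds for $\hat H_n$, and hence for $F_n=\hat H_n^{-1}\circ\hat P_n$. Uniform convergence on $\overline\D$ is \eqref{target}.
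\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
By Koebe's uniformization theorem, $\Omega$ is conformally equivalent to a bounded domain whose boundary consists of finitely many disjoint circles. By Carath\'eodory's theorem the map extends to a homeomorphism of the closures. All conditions in the statement are conformally invariant, so we may assume that $\Omega$ is such a domain.

Suppose that the maps $F_n$ exist. For $f\in C^\infty(\overline\Omega)$, the function $f\circ F_n-f$ is in $H^1(\Omega)\cap C(\overline\Omega)$ and vanishes on $\p\Omega$. Hence
\[
E_{(F_n)_*\sigma_n}(f)=E_{\sigma_n}(f\circ F_n)=E_{\sigma_n}(f),
\]
and by density the two energies coincide. The push-forwards are uniformly elliptic, so Theorem \ref{sufficient} gives $\N_\Omega(\sigma_n,\sigma)\to0$.

Conversely, let $\N_\Omega(\sigma_n,\sigma)\to0$. In the simply connected case we apply Proposition \ref{disc} with $\tau_n=\sigma$. In general, choose disjoint circular collars of the boundary circles, and fix one circle $C$. After a M\"obius transformation, $C=\p\D$, $\Omega\subset\D$, and the collar of $C$ contains $\{r_1\le|z|<1\}$ for some $r_1<1$.

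Extend $\sigma_n$ and $\sigma$ by $I$ to conductivities $\sigma_n^+$ and $\sigma^+$ in $\D$. Then $\sigma_n^+\Gto\sigma^+$ by (G1). Minimizing the energy first inside $\Omega$ shows that $\N_\D(\sigma_n^+,\sigma^+)\le\N_\Omega(\sigma_n,\sigma)$. Fix $r_1<r_2<r_3<1$, and let $F_n^+$ be given by Proposition \ref{disc} with $X=\{|z|\le r_3\}$. Let $\eta$ be smooth, equal to $0$ for $|z|\le r_1$ and to $1$ for $|z|\ge r_2$, and put
\[
F_n^C(z)=z+\eta(z)\,(F_n^+(z)-z).
\]
This map tends to the identity uniformly on $\overline\D$ and in $C^1$ on $X$, and it equals $F_n^+$ for $|z|\ge r_2$. For large $n$, two points with the same image are so close that both lie in $X$ or both lie in $\{|z|\ge r_2\}$. They therefore coincide. Thus $F_n^C$ is a $(K^2+o(1))$-quasiconformal homeomorphism of $\overline\D$, equal to the identity on $C$ and outside the collar.

Return to the original coordinates. For large $n$ let $F_n$ be $F_n^C$ in the collar of each circle $C$, and the identity elsewhere. For the remaining $n$ let $F_n=\id$. We check the criterion of Lemma \ref{seq}, assuming as we may that $x_k\to x\in\overline\Omega$.

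If $x\in\Omega$, the two limits agree because $F_n\to\id$ uniformly, so that $(F_n)_*\sigma_n\Gto\sigma$ by Lemma \ref{push}. If $x\in C$, use the coordinates in which $C=\p\D$. For large $k$, the maximal balls centred at $x_k$ in $\Omega$ and in $\D$ are the same. On them $\sigma=\sigma^+$ and $(F_{n_k})_*\sigma_{n_k}=(F_{n_k}^+)_*\sigma_{n_k}^+$. The two limits then agree near $0$ by Proposition \ref{disc} and Lemma \ref{conformal}. Hence $\G_\Omega((F_n)_*\sigma_n,\sigma)\to0$.
\end{proof}

\end{document}
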